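# The growth rate of the number of arithmetic surface bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B(g)$ be the number of cyclic commensurability classes of closed arithmetic hyperbolic surface bundles with fibre of genus $g$. Cheetham-West, Lee and Miller proved that $B(g)\le \exp(g^{3+o(1)})$ and asked whether $B(g)$ is polynomially bounded. We prove that $B(g)=g^{(2+o(1))g}$, so the answer is no. We also count the genus $g$ surface groups without parabolics in all arithmetic Kleinian groups together, up to an exponential factor.

## 1. Introduction

Call $\Delta<\mathrm{PSL}_2(\mathbb C)$ *admissible of genus $g\ge2$* if it is isomorphic to the fundamental group of the closed orientable surface of genus $g$, has no parabolic elements, and lies in an arithmetic lattice. The lattice may have torsion or cusps. Let $N(g)$ be the number of $\mathrm{PSL}_2(\mathbb C)$-conjugacy classes of such groups.

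Two hyperbolic surface bundles over the circle are *cyclically commensurable* if some nonzero powers of their monodromies define isomorphic bundles. This holds exactly when their fibre groups are conjugate in $\mathrm{Isom}(\mathbb H^3)$. One direction is Mostow rigidity. For the other, two bundle groups with the same fibre group lie in its normalizer, which is discrete, so their intersection gives a common cyclic cover.

Let $B(g)$ be the number of cyclic commensurability classes of closed orientable arithmetic hyperbolic bundles with fibre of genus $g$. Then $B(g)\le N(g)$.

### Previous results

- Bowditch, Maclachlan and Reid [BMR] proved finiteness when the degree of the invariant trace field is bounded, and conjectured that $B(g)<\infty$.
- Cheetham-West, Lee and Miller [CLM] proved the conjecture. They bounded both $B(g)$ and the number of classes of admissible subgroups of torsion-free lattices by $\exp(g^{3+o(1)})$. This is the best previous bound that I know of. They asked whether $B(g)$ is bounded by a polynomial.
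- Zevenbergen [Z] has since proved finiteness theorems for arithmetic manifolds of bounded rank, which give another route to $B(g)<\infty$.
- The growth rate $g^{(2+o(1))g}$ was known for arithmetic Fuchsian surface groups, by Belolipetsky, Gelander, Lubotzky and Shalev [BGLS]. It was also known for surface subgroups of one fixed closed manifold, by Kahn and Marković [KM]; see [HRW] for cusped manifolds. The lower bounds in these papers use Fuchsian or quasi-Fuchsian groups, which are never fibres.

### New results

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

**Theorem A.** For every sufficiently large $g$,
$$\Big(\frac{cg}{\log g}\Big)^{2g}\le B(g)\le (Cg)^{2g}.$$
In particular $\log B(g)\sim 2g\log g$. The lower bound is attained among the finite covers of a single arithmetic orbifold.

**Theorem B.** For every $g\ge 2$, we have $(cg)^{2g}\le N(g)\le (Cg)^{2g}$.

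The new part of Theorem B is the upper bound. Its lower bound is essentially known, and a short proof is included.

The question of [CLM] comes much closer to a positive answer if one counts ordinary commensurability classes.

**Theorem C.** At most $g^{C\log g}$ commensurability classes of arithmetic lattices, up to conjugacy, have a member containing an admissible genus $g$ subgroup that preserves no round circle. In particular, the closed arithmetic bundles with fibre of genus $g$ lie in at most $g^{C\log g}$ commensurability classes.

I do not know whether the factor $\log g$ in Theorem A can be removed.

### Method

For the upper bound we use the arithmetic Margulis lemma, as [CLM] do, and we count traces, as [BMR] do. However, we count only three traces. These place $\Delta$ in one of a few discrete groups; a related principle appears in [BH]. We then encode $\Delta$ by a graph, following Masters [M] and Kahn–Marković [KM]. An isoperimetric inequality makes this count uniform in the ambient group.

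For the lower bound it is not enough to take all finite covers of one fibre. The monodromy permutes these covers, and covers in the same orbit give the same class. We instead build bundles as twisted doubles, from which a freely chosen surface cover of almost the same genus can be recovered. As in Thurston's example described in [S], the fibrations come from linear forms on a 3-torus over which the manifolds branch.

## 2. Quoted facts

For $H<\mathrm{PSL}_2(\mathbb C)$, let $H^{(2)}$ be the subgroup generated by squares, and let $\tilde H^{(2)}$ be its preimage in $\mathrm{SL}_2(\mathbb C)$. Write $\mathfrak o_k$ for the ring of integers of a number field $k$.

Let $\Gamma$ be an arithmetic lattice. Put $k=\mathbb Q(\operatorname{tr}\tilde\Gamma^{(2)})$ and $d=[k:\mathbb Q]$.

**(F1)** [MR, Chapter 8] The only non-real embeddings of $k$ are the inclusion and its complex conjugate. Traces in $\tilde\Gamma^{(2)}$ are algebraic integers, and every real embedding of $k$ sends them into $[-2,2]$. The $\mathfrak o_k$-span of $\tilde\Gamma^{(2)}$ is an order in a quaternion algebra $\mathcal A\subset M_2(\mathbb C)$ over $k$. The normalizer in $\mathrm{PSL}_2(\mathbb C)$ of any order of $\mathcal A$ is a lattice commensurable with $\Gamma$.

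**(F2)** (Arithmetic Margulis lemma [FHR, Theorem 3.1]; see also [CLM, §2.3].) There is an absolute constant $\kappa>0$ such that, for every $p\in\mathbb H^3$, the elements of $\Gamma$ moving $p$ at most $\kappa d$ generate a virtually nilpotent group.

**(F3)** Every loxodromic $\gamma\in\Gamma$ has translation length at least $\epsilon:=c/d$, where we take $\epsilon\le1$. Indeed, by (F1) the larger eigenvalue $\lambda$ of $\gamma^2$ has degree at most $2d$ and Mahler measure at most $|\lambda|^2$. The claim is then a weak form of Dobrowolski's bound [D].

**(F4)** (Pleated surfaces [CEG, Chapter 5].) If $\Delta$ is admissible, there are a Fuchsian action of $\Delta$ on $\mathbb H^2$, with closed quotient $S$, and an equivariant 1-Lipschitz map $f:\mathbb H^2\to\mathbb H^3$.

In §§3–5, $\Delta<\Gamma$ is admissible of genus $g$, and $S$ and $f$ are as in (F4). Thus $S$ has area $4\pi(g-1)$ and systole at least $\epsilon$.

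## 3. The geometry of the surface

**Lemma 1.** Let $U\subset S$ be open. Suppose that each component of its preimage in $\mathbb H^2$ has cyclic or trivial stabilizer in $\Delta$. Then $U\ne S$, and $h=\operatorname{dist}(\cdot,S\setminus U)$ satisfies
$$\operatorname{area}\{h\ge r\}\le e^{1-r}\operatorname{area}(S)\qquad(r\in\mathbb R).$$
In particular $\int_S(1+h)^2\le Cg$.

*Proof.* Since $\Delta$ is not cyclic, $U\neq S$. The stabilizer of a component fixes a point of $\partial\mathbb H^2$, so it preserves the gradient of a Busemann function centred there. These gradients give a smooth unit vector field $\xi$ on $U$ with $\operatorname{div}\xi=1$.

For $r>0$, the function $(h-r)_+$ is Lipschitz with compact support in $U$. Hence
$$I(r):=\int_S(h-r)_+=-\int_U\langle\nabla(h-r)_+,\xi\rangle\le\operatorname{area}\{h>r\}.$$
The right side is at most $\operatorname{area}(S)$, and it equals $-I'(r)$ almost everywhere. Therefore $I(r)\le e^{-r}\operatorname{area}(S)$. For $r\ge1$ we conclude using $\operatorname{area}\{h\ge r\}\le I(r-1)$. For $r<1$ the claim is trivial. ∎

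Let $\ell(x)$ be the length of the shortest essential loop at $x\in S$. This function is 2-Lipschitz.

**Lemma 2.**

1. $d\le (2/\kappa)\log(4g)$.
2. $\operatorname{area}\{\ell\le6\}\le Ce^{-\kappa d/2}g$.
3. There is $R\le C\log g$ such that, for every $x\in\mathbb H^2$, two non-commuting elements of $\Delta$ move $x$ at most $R$.

*Proof.* Let $U=\{\ell<\kappa d\}$. At a point $x$ of its preimage, the elements moving $x$ less than $\kappa d$ generate a nontrivial group, which is virtually nilpotent by (F2) and (F4). As a subgroup of a surface group, it is therefore infinite cyclic. The maximal cyclic subgroup containing it is locally constant in $x$ and is its own normalizer. So Lemma 1 applies to $U$.

Since $U\ne S$, the surface contains an embedded open disc of radius $\kappa d/2$. Comparing areas gives $\cosh(\kappa d/2)\le 2g-1$, which proves (1).

A point with $\ell\le6$ has distance at least $(\kappa d-6)/2$ from $S\setminus U$. So Lemma 1 gives (2).

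For (3), suppose that the elements moving $x$ at most $2r$ all commute. They then lie in a cyclic group, so there are at most $1+4r/\epsilon$ of them. This bounds the multiplicity of the projection $B(x,r)\to S$, and so
$$2\pi(\cosh r-1)\le(1+4r/\epsilon)\,4\pi(g-1).$$
By (1), $1/\epsilon\le C\log g$. Hence $r\le C\log g$. ∎

## 4. A short list of ambient groups

Put $k_0=\mathbb Q(\operatorname{tr}\tilde\Delta^{(2)})\subset k$.

**Lemma 3.** There are $x\in\mathbb H^2$ and $a,b\in\tilde\Delta^{(2)}$ such that $\mathbb Q(\operatorname{tr}a)=k_0$, and such that the images of $a,b$ in $\Delta$ do not commute and move $x$ at most $C\log g$. If $\Delta$ preserves no round circle, then $k_0=k$.

*Proof.* Let $H_x(r)$ be generated by the squares of the elements of $\Delta$ that move $x$ at most $r$. By Lemma 2(3), every $H_x(R)$ is non-elementary.

If $\Delta$ preserves a circle, then $k_0\subset\mathbb R$. In this case take any $x$, and let $a$ be a lift of a nontrivial generator of $H_x(R)$.

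Now let $\Delta$ preserve no circle. We claim that some $H_x(R+2)$ has a non-real trace. Otherwise the limit set of each $H_x(R+2)$ lies in a unique circle. If $\operatorname{dist}(x,y)\le1$, then $H_x(R+2)$ and $H_y(R+2)$ both contain $H_x(R)$, so their circles agree. The circle is then independent of $x$, hence $\Delta$-invariant, a contradiction.

All traces in a subgroup of $\mathrm{SL}_2(\mathbb C)$ are rational polynomials in the traces of products of at most three generators [MR, §3.5]. So for this $x$, some such product $a$ has non-real trace. It moves $x$ at most $6(R+2)$.

In both cases $\operatorname{tr}a\notin[-2,2]$. By (F1), an embedding of $k$ that fixes $\operatorname{tr}a$ is the inclusion or its conjugate. In the first case both of these fix $k_0$, so $\mathbb Q(\operatorname{tr}a)=k_0$. In the second case only the inclusion fixes $\operatorname{tr}a$, so $\mathbb Q(\operatorname{tr}a)=k=k_0$.

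Finally, some generator of $H_x(R)$ does not commute with the image of $a$. Let $b$ be a lift of it. ∎

**Proposition 4.** For each $g$ there is a list of at most $g^{C\log g}$ pairs $(G,o)$, with $G<\mathrm{PSL}_2(\mathbb C)$ discrete and $o\in\mathbb H^3$, that has the following property. After conjugating $(\Delta,\Gamma,f)$, some pair on the list satisfies
$$\Delta<G\quad\text{and}\quad \operatorname{dist}(f(x),o)\le C\log g\ \text{ for some }x\in\mathbb H^2.\tag{1}$$
If $\Delta$ preserves no round circle, this $G$ is commensurable with $\Gamma$.

*Proof.* Take $x,a,b$ from Lemma 3. We use the upper half-space model, in which a matrix moving $(0,0,1)$ a distance $r$ has entries of modulus at most $e^{r/2}$.

*The pair $(a,b)$.* The traces of $a$, $b$ and $ab$ have modulus at most $g^C$. By (F1) and Lemma 2(1), each is a root of a monic integer polynomial of degree $d\le C\log g$ whose coefficients have modulus at most $3^dg^C\le g^{C'}$. So at most $g^{C\log g}$ triples of traces occur.

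The elements $a$ and $b$ have no common fixed point on $\partial\mathbb H^3$. Thus the triple determines $(a,b)$ up to conjugacy, and $\eta:=\operatorname{tr}[a,b]-2$ is nonzero. Fix one pair for each triple, and conjugate so that $(a,b)$ is that pair. By (F1),
$$1\le|N_{k/\mathbb Q}(\eta)|\le4^d|\eta|^2\le g^C.\tag{2}$$

*The point $o$.* Suppose that $p$ and $q$ are each moved at most $C\log g$ by both $a$ and $b$. Use coordinates in which $p=(0,0,1)$ and $q=(0,0,e^s)$, where $s=\operatorname{dist}(p,q)$. All entries of $a$ and $b$ then have modulus at most $g^C$, and their lower left entries have modulus at most $g^Ce^{-s}$.

Now $\eta=-\det(ab-ba)$ is a fixed polynomial in the entries, and it vanishes when both lower left entries do. Hence $|\eta|\le g^Ce^{-s}$. By (2), $s\le C\log g$. So any such point can serve as $o$, since $f(x)$ is another one.

*The group $G$.* The triple determines $k_0$. It therefore determines
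$$\mathcal L=\mathfrak o_{k_0}\langle1,a,b,ab\rangle,\qquad \mathcal L^\#=\{w\in M_2(\mathbb C):\operatorname{tr}(w\mathcal L)\subset\mathfrak o_{k_0}\}.$$
The Gram determinant of the trace form on $1,a,b,ab$ is $-\eta^2$. So these four matrices are a basis of $M_2(\mathbb C)$, and by (2),
$$[\mathcal L^\#:\mathcal L]=|N_{k_0/\mathbb Q}(\eta)|^2\le g^C.$$

Let $\mathcal O$ be the $\mathfrak o_{k_0}$-span of $\tilde\Delta^{(2)}$. Integrality of traces gives $\mathcal L\subset\mathcal O\subset\mathcal L^\#$. A group of order $n$ has at most $n^{\log_2n}$ subgroups, so there are at most $g^{C\log g}$ possibilities for $\mathcal O$.

Let $G$ be the normalizer of $\mathcal O$ in $\mathrm{PSL}_2(\mathbb C)$. It contains $\Delta$, because $\Delta^{(2)}$ is normal in $\Delta$. It is contained in the normalizer of $\mathfrak o_k\mathcal O$, which is an order of $\mathcal A$, and it equals that normalizer when $k_0=k$. So (F1) shows that $G$ is discrete, and that it is commensurable with $\Gamma$ when $k_0=k$. ∎

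Proposition 4 proves **Theorem C**. For its last sentence, note that the limit set of a fibre group is the whole sphere.

## 5. The upper bound

Since $g^{C\log g}=e^{O(g)}$, the upper bounds in Theorems A and B follow from Proposition 4 and the next statement.

**Proposition 5.** For any discrete $G<\mathrm{PSL}_2(\mathbb C)$ and any $o\in\mathbb H^3$, at most $(Cg)^{2g}$ admissible groups of genus $g$ satisfy (1). The constant does not depend on $(G,o)$.

*Proof.* **Step 1: the thick set.** Let $\mu$ be a Margulis constant for $\mathbb H^3$. For each $p$, the group $E_p$ generated by the elements of $G$ moving $p$ less than $\mu$ is elementary. Call $p$ *thick* if $|E_p|\le60$, and *thin* otherwise. We have $E_p\subset E_q$ for $q$ near $p$, so the thin set is open.

To a discrete elementary group $E$ with $|E|>60$, attach a set of one or two points of $\partial\mathbb H^3$ as follows. If $E$ is infinite, take its limit set. If $E$ is finite, it is cyclic or dihedral, and we take the ends of the axis of its rotations of order greater than 30.

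Nested groups of this kind have the same attached set. This is clear if both are finite or both are infinite. In the remaining case, a rotation of order greater than 30 cannot lie in a discrete elementary group with parabolics, and the only pair of points it preserves is the pair of ends of its axis.

The attached set of $E_p$ is therefore locally constant on the thin set. So the stabilizer in $\Delta$ of a component of $f^{-1}(\text{thin set})$ is elementary, hence cyclic or trivial. Apply Lemma 1 to the image of this open set in $S$. We obtain a 1-Lipschitz function $h\ge0$ on $S$, which we also view as a function on $\mathbb H^2$, with
$$\int_S(1+h)^2\le Cg,\qquad D\circ f\le h.\tag{3}$$
Here $D(p)$ is the distance from $p$ to the thick set. It depends only on $G$.

If $q$ is thick, the open balls $B(\gamma q,\mu/2)$, for $\gamma\in G$, cover each point at most 60 times. Take a thick point $q$ nearest to $p$ and compare volumes. This gives, for all $p,p'\in\mathbb H^3$,
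$$\#\{\gamma\in G:\operatorname{dist}(p',\gamma p)\le4\}\le Ce^{2D(p)}.\tag{4}$$

**Step 2: a cell decomposition.** Let $V\subset S$ be a maximal 1-separated set containing the image of the point $x$ in (1). Let $\tilde V\subset\mathbb H^2$ be its preimage. The Delaunay tessellation of $\tilde V$ descends to a cell decomposition of $S$ with vertex set $V$ and edges of length at most 2. We claim that
$$\sum_{v\in V}\deg(v)\,(1+h(v))\le Cg.\tag{5}$$

The balls $B_v=B(v,1/2)\subset S$ are disjoint, and $1+h(v)\le2(1+h)$ on $B_v$. The degree of $v$ is at most the number of points of $\tilde V$ within distance 2 of a lift of $v$. There are two cases.

- If $\ell(v)>5$, these points are 1-separated and $B_v$ is an embedded disc. So $\deg(v)\le C\operatorname{area}(B_v)$.
- If $\ell(v)\le5$, then $B_v\subset\{\ell\le6\}$. The set $\tilde V$ is $\epsilon$-separated and $\operatorname{area}(B_v)\ge c\epsilon^2$. So $\deg(v)\le C\epsilon^{-4}\operatorname{area}(B_v)$.

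By Cauchy–Schwarz, (3) and Lemma 2(2), the sum in (5) is at most
$$C\int_S(1+h)+Cd^4\int_{\{\ell\le6\}}(1+h)\le Cg\big(1+d^4e^{-\kappa d/4}\big).$$
The last factor is bounded independently of $d$, which proves (5). In particular $|V|\le Cg$.

**Step 3: encoding.** Choose a spanning tree $T$ of the 1-skeleton. Contract it, and then delete edges between distinct faces until one face remains. Exactly $2g$ edges survive, and the corresponding loops generate $\pi_1S$. Let $(v_i,w_i)$ be the endpoints of these edges.

Lift $T$ to $\mathbb H^2$ with root at $x$, and let $\tilde v$ be the resulting lift of $v\in V$. We obtain generators $\delta_1,\dots,\delta_{2g}$ of $\Delta$ with $\operatorname{dist}(\tilde v_i,\delta_i\tilde w_i)\le2$.

Fix once and for all a maximal 1-separated set $\mathcal N\subset\mathbb H^3$. Choose $p_v\in\mathcal N$ within distance 1 of $f(\tilde v)$. Then $\operatorname{dist}(p_v,p_w)\le4$ for adjacent vertices of $T$. By (3) and (5) we also have
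$$\operatorname{dist}(p_{v_i},\delta_ip_{w_i})\le4,\qquad \sum_{i=1}^{2g}D(p_{w_i})\le Cg.\tag{6}$$

The following data determine $\Delta$.

1. The abstract rooted tree $T$. It has at most $Cg$ vertices, so there are at most $C^g$ choices.
2. The points $p_v$. There are at most $g^C$ choices at the root and $C$ at each later vertex, hence at most $C^g$ in all.
3. The multiset of the $2g$ pairs $(v_i,w_i)$. There are at most $\binom{|V|^2+2g}{2g}\le(Cg)^{2g}$ choices.
4. The elements $\delta_i$, after listing the multiset in a fixed order. By (4) and (6), there are at most $\prod_iCe^{2D(p_{w_i})}\le C^g$ choices.

Multiplying these bounds proves the proposition. ∎

## 6. Constructing bundles

### 6.1. An arithmetic orbifold structure on the 3-torus

The Löbell polyhedron $L_8$ is the compact right-angled hyperbolic polyhedron whose faces are two octagons separated by two rings of eight pentagons. Its reflection group is arithmetic [AMR, Theorem 15]; see also [BD, Theorem 1.2].

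Use coordinates $(x,y,t)$ on $\mathbb R^3$, and put $u=(x+y)/2$. In the slab $0\le t\le1$, consider the following disjoint curves.

- The *rods* are the vertical segments with $x,y\in\frac12+\mathbb Z$.
- The *strands* are the components of
$$\{y\in\mathbb Z,\ t=\tfrac12-\tfrac16\cos2\pi u\}\quad\text{and}\quad\{x\in\mathbb Z,\ t=\tfrac12+\tfrac16\cos2\pi u\}.$$

The strands form a plain weave, and one rod passes through each of its holes. Reflect these curves in the planes $t\in\mathbb Z$ to obtain a smooth 1-manifold $K\subset\mathbb R^3$. It is also invariant under the reflections in the planes $x\in\mathbb Z$ and $y\in\mathbb Z$.

Each side face of the cube $[0,1]^3$ contains one arc of a strand. Going anticlockwise around the cube, each arc rises from height $1/3$ to height $2/3$. These arcs divide the boundary of the cube into two squares and eight combinatorial pentagons. The double cover of the cube branched along its rod is therefore combinatorially $L_8$.

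Combinatorial symmetries of $L_8$ are realized by isometries, by the uniqueness part of Andreev's theorem. So we may identify the cube with the quotient of $L_8$ by its axial half-turn, in such a way that the half-turn of the cube about its rod is an isometry.

Extend this metric to $\mathbb R^3$ by reflecting in the faces of the cube. Four right angles meet along each cube edge, and two meet along each strand. The angle around each rod is $\pi$. We obtain a hyperbolic orbifold with underlying space $\mathbb R^3$ and singular set $K$, of order 2.

The reflections and the half-turn $(x,y,t)\mapsto(1-x,1-y,t)$ are isometries of this orbifold. Hence so are the translations by $(1,1,0)$, $(1,-1,0)$ and $(0,0,2)$. Let
$$O=\mathbb H^3/\Gamma_O$$
be the quotient by these three translations. It is a closed orientable orbifold whose underlying space is a 3-torus. The lattice $\Gamma_O$ preserves the reflection tiling of $\mathbb H^3$ by copies of $L_8$, so it is arithmetic.

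Let $\Sigma_\infty=\mathbb R^2/\langle(1,-1)\rangle$, with cone points of order 2 at the positions of the rods. This cylinder has one cone point at each level $u\in\frac12\mathbb Z$. Let $z$ be translation by $(1,1)$, so that $u\circ z=u+1$. Then
$$\Sigma_m=\Sigma_\infty/\langle z^m\rangle$$
is a torus with $2m$ cone points. The level $t=1$ of $O$ is a totally geodesic copy of $\Sigma_1$.

A degree $n$ *manifold cover* of any of these orbifolds corresponds to an action, on $n$ points, of the fundamental group of the complement of the singular set, in which every meridian acts as a fixed-point-free involution. We allow disconnected covers.

### 6.2. Extending covers across the weave

Let $X$ be the orbifold $\Sigma_\infty\times[0,1]$, with the image of $K$ as singular set. It has exactly two strands, and $u$ maps each of them homeomorphically onto $\mathbb R$. Identify $\Sigma_\infty$ with the top boundary of $X$. A superscript $\circ$ denotes the complement of the singular set.

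**Lemma 6.** We have $\pi_1X^\circ=\pi_1\Sigma_\infty^\circ*\langle s_1\rangle*\langle s_2\rangle$, where $s_1,s_2$ are meridians of the two strands and have infinite order.

*Proof.* The level $u=1/4$ of $X^\circ$ is an annulus with two punctures. Its fundamental group is free on the top circle and two meridians $s_1,s_2$.

The complement of the two strands alone is a product over the $u$-line. Each rod is a properly embedded arc in a single level. Move outwards from $u=1/4$ in both directions. Up to homotopy, passing a rod attaches one 1-cell, since we glue on a second copy of the level along the complement of that arc. So each rod adds one free generator, which can be taken to be its meridian in the top boundary.

The same process shows that the top circle and these rod meridians freely generate $\pi_1\Sigma_\infty^\circ$. ∎

### 6.3. Twisted doubles

**Proposition 7.** Let $m,m'\ge1$, and let $n\ge2$ be even. Fix a degree 2 manifold cover $A'\to\Sigma_{m'}$. For every degree $n$ manifold cover $A\to\Sigma_m$, there is a closed manifold $M$ covering $O$ that fibres over the circle with connected fibre of genus $g$, where
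$$2g-2=(m+2)n+2m'+4.\tag{7}$$
The $\Gamma_O$-conjugacy class of its fibre group determines the composite cover $A\to\Sigma_1$ up to isomorphism.

*Proof.* **Step 1: an infinite cover of $O$.** Pull $A$ and $A'$ back to $\Sigma_\infty$, and let $Q\to\Sigma_\infty$ be the disjoint union of the two pullbacks. It has degree $n+2$. Let $\nu:Q\to\mathbb N$ equal $m$ on the first part and $m'$ on the second. The canonical lifts of $z^m$ and $z^{m'}$ to the two parts give a homeomorphism $\tau:Q\to Q$ with
$$u\circ\tau=u+\nu,\qquad Q/\langle\tau\rangle=A\sqcup A'.$$

By Lemma 6, we can extend $Q$ to a manifold cover $Y\to X$ by setting
$$s_1=(1\,2)(3\,4)\cdots(n+1\ \ n+2),\qquad s_2=(2\,3)(4\,5)\cdots(n+2\ \ 1).$$
These two involutions generate a transitive group, so $Y$ is connected.

Let $Z$ be the double of $Y$ along its boundary at $t=0$. It covers $\Sigma_\infty\times[-1,1]$, and its boundary is $Q\times\{-1,1\}$. Define
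$$M_\infty=Z\big/\big((q,1)\sim(\tau q,-1)\big).$$
Since $\tau$ is an automorphism of the cover $Q\to\Sigma_1$, the space $M_\infty$ is a connected manifold covering $O$.

**Step 2: $M_\infty$ is a product.** The part of $Z$ with $t\ge3/4$ is $Q\times[3/4,1]$, so $\nu$ is defined there. Choose a smooth nondecreasing function $\beta$ with $\beta(t)=0$ for $t\le3/4$ and $\beta(t)=1$ near $t=1$. On $Z$, put
$$\theta=u+\tfrac12t+(\nu-1)\beta(t).$$
At both $(q,1)$ and $(\tau q,-1)$ its value is $u(q)+\nu(q)-\frac12$. So $\theta$ descends to $M_\infty$. It is proper, because $\theta-u$ is bounded on $Z$. Locally it is the pullback of a smooth function on the 3-torus, and $\partial_t\theta>0$.

Along the strands, $|dt/du|\le\pi/3<2$. Hence the form $du+\frac12dt$ is nonzero on every tangent line of $K$. A partition of unity gives a smooth vector field on the 3-torus that is tangent to $K$, equals $\partial_t$ where $3/4\le|t|\le1$, and on which $du+\frac12dt$ is positive.

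The flow of this field preserves $K$, so it lifts to $M_\infty$. Along the lifted flow, $\theta$ increases at a rate bounded between two positive constants. Every orbit therefore meets every level exactly once. Thus
$$M_\infty\cong F\times\mathbb R,\qquad F=\theta^{-1}(0),$$
with $\theta$ as the second coordinate. The level $F$ is compact and connected.

**Step 3: the genus.** Since $\partial_t\theta>0$, the functions $(x,y)$ are local coordinates on $F$ away from the preimage of $K$. The transition maps are translations. At a point over $K$, the level $F$ is a branched double cover of a disc transverse to $K$, so it has cone angle $4\pi$.

Thus $F$ is a closed orientable surface, and by Gauss–Bonnet $-\chi(F)$ is the number of these cone points. This equals the number of flow lines lying over $K$, which are of two kinds.

- There are four strands in $\Sigma_\infty\times[-1,1]$, and each has $(n+2)/2$ lifts. They give $2n+4$ flow lines.
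- Each lifted rod in $Z$ joins $(q,-1)$ to $(q,1)$, where $q$ is a ramification point of $Q$. These rods are joined end to end by $\tau$. The resulting flow lines correspond to the ramification points of $A\sqcup A'$, of which there are $mn+2m'$.

Adding the two counts gives (7).

**Step 4: closing up.** Let $\zeta:Q\to Q$ equal $\tau^{m'}$ on the first part and $\tau^m$ on the second. It covers $z^{mm'}$, preserves $\nu$, and commutes with $\tau$.

Consider the isomorphism classes of manifold covers of $X$ equipped with an identification, over $\Sigma_\infty$, of their top boundary with $Q$. By Lemma 6, such a class is determined by the two permutations $s_1,s_2$. So there are finitely many classes. Pullback by $(z^{mm'},\zeta)$ permutes them. Hence some power $\zeta^j$, with $j\ge1$, extends to a homeomorphism of $Y$ covering $z^{jmm'}$.

Double this homeomorphism. Since $\zeta$ commutes with $\tau$, the double descends to a deck transformation $\Phi$ of $M_\infty\to O$, and
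$$\theta\circ\Phi=\theta+jmm'.$$
Therefore $M=M_\infty/\langle\Phi\rangle$ is a closed manifold that covers $O$ and fibres over the circle with fibre $F$. Its fibre group is $\pi_1M_\infty<\Gamma_O$.

**Step 5: recovering $A$.** The $\Gamma_O$-conjugacy class of the fibre group determines the cover $M_\infty\to O$. The restriction of this cover to the level $t=1$ is $Q\to\Sigma_1$. Lifting the vertical circles of $O$ that miss $K$ recovers $\tau$ on a dense set, and hence everywhere.

So we recover the cover $Q/\langle\tau\rangle=A\sqcup A'\to\Sigma_1$. Since $A'$ is fixed, and finite covers decompose uniquely into connected ones, we recover $A\to\Sigma_1$. ∎

## 7. The lower bounds

We must pass from conjugacy in a discrete group to conjugacy in $\mathrm{Isom}(\mathbb H^3)$.

**Lemma 8.** Let $G$ be a cocompact lattice in $\mathrm{PSL}_2(\mathbb C)$ or in $\mathrm{PSL}_2(\mathbb R)$, and let $\Delta$ be admissible of genus $g$. The subgroups of $G$ that are conjugate to $\Delta$ in $\mathrm{Isom}(\mathbb H^3)$ form at most $C_G\,g^C$ conjugacy classes in $G$, where $C_G$ depends only on $G$.

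*Proof.* By Lemma 2(3) and (F4), two non-commuting elements $a,b\in\Delta$ move some $p\in\mathbb H^3$ at most $C\log g$. Nearest-point projection is equivariant and 1-Lipschitz, so we may take $p$ in the convex hull of the limit set of $\Delta$.

Suppose that $\phi\Delta\phi^{-1}<G$. Then $\phi p$ lies in the convex hull of the limit set of $G$, on which $G$ acts cocompactly. After multiplying $\phi$ on the left by an element of $G$, we may assume that $\phi p$ lies in a fixed compact set.

By volume comparison, there are then at most $C_G\,g^C$ possible pairs $(\phi a\phi^{-1},\phi b\phi^{-1})$. Each pair allows at most two values of $\phi$, because an isometry commuting with $a$ and $b$ fixes four boundary points. ∎

**Proof of the lower bound in Theorem A.** Let $g$ be large, and put $m=\lceil\log g\rceil$. By division with remainder, write
$$g-3=(m+2)\frac n2+m',\qquad n\text{ even},\quad 1\le m'\le m+2.$$
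Then (7) holds.

A degree $n$ manifold cover of $\Sigma_m$ is given by permutations of $n$ points satisfying
$$[\alpha_1,\alpha_2]=\sigma_1\cdots\sigma_{2m},$$
where the $\sigma_i$ are fixed-point-free involutions. The right side is always even, and every even permutation is a commutator in the symmetric group [Or]. So the $\sigma_i$ can be chosen freely.

Each $\sigma_i$ has $(n-1)!!\ge\sqrt{(n-1)!}$ choices. This gives at least $((n-1)!)^m/n!$ isomorphism classes of covers $A\to\Sigma_m$.

At most $m^n$ of these give the same cover of $\Sigma_1$. Indeed, $A$ has at most $n$ components, and on each of them the map to $\Sigma_1$ has at most $m$ lifts to $\Sigma_m$. Proposition 7 and Lemma 8, applied with $G=\Gamma_O$, now give
$$B(g)\ge\frac{((n-1)!)^m}{Cg^C\,m^n\,n!}.$$

We have $n\sim2g/\log g$ and $mn=2g-O(g/\log g)$. The logarithm of the denominator is $O(g)$. By Stirling's formula,
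$$\log B(g)\ge mn\log n-O(g)\ge 2g\log\frac g{\log g}-O(g).$$
This is the claimed bound, and all the bundles used are finite covers of $O$. ∎

**Proof of the lower bound in Theorem B.** A manifold double cover of the totally geodesic suborbifold $\Sigma_1\subset O$ has genus 2. Let $G<\Gamma_O$ be its group, and put $n=g-1$. Every index $n$ subgroup of $G$ is admissible of genus $g$.

There are $(n-1)!\,n!$ pairs of permutations of $n$ points whose first entry is an $n$-cycle. By Cauchy–Schwarz, there are at least $((n-1)!)^2\,n!$ ways to choose two such pairs with the same commutator. Each choice defines a transitive action of $G$.

So $G$ has at least $((n-1)!)^2$ conjugacy classes of subgroups of index $n$. By Lemma 8,
$$N(g)\ge\frac{((g-2)!)^2}{Cg^C}\ge(cg)^{2g}.\qquad∎$$
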